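\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{coro}[theor]{Corollary}
\newtheorem{problem}[theor]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[theor]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathbb P}
\newcommand{\U}{\mathcal U}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Nr}{\mathcal N_r^{a_1,\dots,a_d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\pis}{p_c^{\mathrm{Is}}}
\newcommand{\pvot}{p_c^{\mathrm{vot}}}

\begin{document}

\title[Fixation and the critical length]{Zero-temperature dynamics fixate whenever the critical length is at least doubly exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}

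\begin{abstract}
Let $\U$ be an update family in $\Z^d$. Give each vertex the state $+$ with probability $p$ and the state $-$ otherwise, and allow a vertex to flip only when one of its rules is entirely in the opposite state. We prove that the resulting $\U$-Ising and $\U$-voter dynamics fixate at $+$, for $p$ close to $1$, for every critical family whose bootstrap critical length is at least doubly exponential. This holds in every dimension and needs no assumption on the erosion time of droplets. It covers the anisotropic families $\Nr$ with $a_{d-1}+a_d<r\le a_1+\dots+a_d$.

We also show that a singly exponential critical length is not enough: for each $d\ge3$ there are critical anisotropic families whose Ising dynamics fail to fixate at $+$ for every $p<1$. For the nearest-neighbour rule with threshold $r\le d$ in high dimensions, the Ising dynamics fixate from a high density if and only if $r\ge3$.
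\end{abstract}

\maketitle

\section{Introduction}

Bootstrap percolation, introduced by Chalupa, Leath and Reich \cite{ChLR}, is a model of irreversible growth. One of the main reasons for measuring this growth is to control spin dynamics in which it can be undone. The basic example is due to Fontes, Schonmann and Sidoravicius \cite{FSS}, who used bootstrap percolation to prove that the zero-temperature Glauber dynamics of the Ising model on $\Z^d$, $d\ge2$, fixate from a high initial density. Morris \cite{Morris} proposed studying the same question for general rules, as follows.

An \emph{update family} $\U$ is a finite non-empty collection of finite non-empty subsets of $\Z^d\setminus\{0\}$, called \emph{rules}. The \emph{closure} $[A]$ of $A\subset\Z^d$ is obtained by repeatedly adding any vertex $v$ such that $v+X$ lies in the current set for some $X\in\U$. A set is \emph{$q$-random} if it contains each point independently with probability $q$. The \emph{critical length} $L_c(\U,q)$ is the least $L$ for which the closure of a $q$-random subset of the torus $\Z_L^d$ is the whole torus with probability at least $1/2$.

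Now let each vertex carry a state $+$ or $-$. A rule $X$ \emph{disagrees} with $v$ if every vertex of $v+X$ has the state opposite to that of $v$.
\begin{itemize}
\item In the \emph{$\U$-Ising dynamics}, $v$ flips at rate $1$ if some rule disagrees with it, and does not flip otherwise.
\item In the \emph{$\U$-voter dynamics}, $v$ flips at rate equal to the proportion of rules that disagree with it.
\end{itemize}
We write $\sigma_t$ for the set of $-$ vertices at time $t$, take $\sigma_0$ to be $(1-p)$-random, and put
\[\tau:=\sup\big(\{t: 0\in\sigma_t\}\cup\{0\}\big).\]
The dynamics \emph{fixate at $+$} if every vertex is eventually $+$. Let $\pis(\U)$ and $\pvot(\U)$ be the infima of the values of $p$ for which this happens almost surely.

Morris conjectured that $\pis(\U)<1$ for every critical two-dimensional family. Blanquicett \cite{DB21} proved that both critical probabilities are below $1$ for planar critical families whose droplets are eroded in polynomial time, and verified this hypothesis for a class of voter dynamics. Mar\^ech\'e \cite{Mareche} studied a version with frozen vertices. For $d\ge3$ we know of no critical family, other than the one in \cite{FSS}, for which fixation has been established. The arguments of \cite{FSS,DB21} rest on polynomial erosion, which is hard to verify even in the plane.

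Our main result, Theorem \ref{main}, gives fixation with no erosion hypothesis, for all critical families whose critical length is at least doubly exponential. We first describe what happens for the anisotropic models.

\subsection{Anisotropic dynamics on $\Z^d$}
Given positive integers $a_1\le\dots\le a_d$, let $\Nr$ be the family of all $r$-element subsets of
\[\{\pm le_i: i\in[d],\ 1\le l\le a_i\}.\]
Its Ising dynamics are a threshold voter model: a vertex flips at rate $1$ when at least $r$ of its neighbours disagree with it. The family is critical for $a_d<r\le a_1+\dots+a_d$. Extending work of van Enter and Fey \cite{EF}, Blanquicett \cite{DB22} determined the order of the $(d-1)$-times iterated logarithm of its critical length when $r>a_2+\dots+a_d$. He also observed that the critical length is singly exponential when $a_d<r\le a_{d-1}+a_d$. We prove fixation for all the critical thresholds above this last range.

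\begin{theor}\label{aniso}
If $d\ge3$ and $a_{d-1}+a_d<r\le a_1+\dots+a_d$, then
\[\pis(\Nr)<1\qquad\text{and}\qquad\pvot(\Nr)<1.\]
\end{theor}

In the singly exponential range, the analogue of Morris's conjecture is false in every dimension $d\ge3$.

\begin{theor}\label{nofix}
There are constants $d_0(r)$ and $r_0$ such that $\pis(\Nr)=1$ in each of the following cases:
\begin{enumerate}
\item[\textup{(a)}] $d\ge d_0(r)$ and $r\le a_{d-2}+a_{d-1}$;
\item[\textup{(b)}] $d\ge3$, $r\ge r_0$ and $a_{d-2}=a_{d-1}=a_d=r-1$.
\end{enumerate}
\end{theor}

Together, the two theorems settle the isotropic models in high dimensions.

\begin{coro}
Fix $a\ge1$ and let $d$ be sufficiently large. For every $r\in[ad]$,
\[\pis(\mathcal N_r^{a,\dots,a})<1\quad\Longleftrightarrow\quad r>2a.\]
\end{coro}

The closest precedent for Theorem \ref{nofix} is due to Chen \cite{Chen}; see also \cite[Section 1.5]{FS}. Chen showed that a two-parent contact process on $\Z^d$, $d\ge3$, survives from any positive density when its birth rate is large. The Ising dynamics have no such bias between the two states.

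\subsection{The BSU model}
General update families were introduced by Bollob\'as, Smith and Uzzell \cite{BSU}. For $u\in S^{d-1}$ let $\mathbb H_u:=\{x\in\Z^d:\ip xu<0\}$. The direction $u$ is \emph{stable} if no rule lies in $\mathbb H_u$, and $\Ss(\U)$ denotes the set of stable directions. The family is \emph{critical} if $\Ss(\U)$ meets every open hemisphere, and meets some hemisphere in a set of measure zero.

\begin{defi}\label{firm}
A stable direction $u$ is \emph{firm} if, for every unit vector $y\perp u$, there is a unit vector $v\perp u$ with $\ip vy>0$ such that the direction of $u+\eta v$ is stable for all small $\eta>0$. We say that $\U$ has \emph{resistance at least $3$} if every open hemisphere contains a firm direction.
\end{defi}

This is the condition obtained by unfolding two steps of the recursive definition of the resistance $\rho(\U)$, due to Balister, Bollob\'as, Morris and Smith. Their universality theorem \cite{BBMS1,BBMS2} states that a critical family has $2\le\rho(\U)\le d$ and
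\[\log_{(\rho(\U)-1)}L_c(\U,q)=q^{-\Theta(1)}\qquad\text{as }q\to0.\]
So the critical families of resistance at least $3$ are exactly those whose critical length is at least doubly exponential. Our proofs use only Definition \ref{firm}, and not that theorem.

\begin{theor}\label{main}
Let $d\ge2$, and let $\U$ be an update family of resistance at least $3$ with $\Ss(\U)\ne S^{d-1}$. Then
\[\pis(\U)<1\qquad\text{and}\qquad\pvot(\U)<1.\]
More precisely, there is $p_0<1$ such that, for both dynamics, every $p\ge p_0$ and all large $t$,
\begin{equation}\label{rate}
\p_p(\tau>t)\le\exp\big(-(\log t)^{1/(3d+4)}\big).
\end{equation}
\end{theor}

Theorem \ref{aniso} is a special case. Indeed, if $u=\pm e_i$ and $v=\pm e_j$ with $j\ne i$, then exactly $a_i+a_j<r$ neighbours $x$ of the origin satisfy $\ip x{u+\eta v}<0$. Hence all the directions $\pm e_i$ are firm. The direction of $(1,\dots,1)$ is unstable because $r\le a_1+\dots+a_d$.

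The decay in \eqref{rate} is far slower than the stretched exponential decay found in \cite{FSS,DB21}. This cannot be avoided, even for nearest-neighbour rules.

\begin{theor}\label{slow}
For every $r\ge1$ and $\gamma>0$ the following holds if $d$ is large enough. For all $a_1,\dots,a_d$ and every $p<1$, the $\Nr$-Ising dynamics satisfy
\[\p_p(\tau>t)\ge\exp\big(-(\log t)^{\gamma}\big)\qquad\text{for all large }t.\]
\end{theor}

The idea behind Theorem \ref{main} is as follows. A droplet of diameter $w$ may survive for a time $\exp(w^{O(1)})$, and during this time it could feed larger droplets. When the faces of a large droplet are firm, however, sparse small droplets can only build small bumps on them. We therefore keep track of two kinds of $-$ vertices: a set that is sparse at scale $w$, and a family of rare blocks. The blocks stay confined until the rest has died. They then form the sparse set at the next scale, which is exponentially larger.

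The use of blocks with $-$ boundary conditions comes from \cite{FSS}, the covering algorithm from \cite{BSU}, and the first-large-component argument from Aizenman and Lebowitz \cite{AL}. Our cones are a simple form of the icebergs of \cite{BDMS,BBMS1}. The principle that growth on a face is a lower-dimensional process underlies the lower bounds of \cite{CC,DB22}.

\section{Upper bounds}\label{upper}

We prove a stronger statement, in which the two states need not be treated symmetrically.

\begin{prop}\label{general}
Let $\U$ have resistance at least $3$, let $y\in S^{d-1}$, let $Y\subset\mathbb H_y$ be finite, and let $\delta\in(0,1]$. Consider a spin system with finite-range flip rates at most $1$, such that
\begin{enumerate}
\item[\textup{(i)}] a $+$ vertex $v$ can flip only if $v+X$ is entirely $-$ for some $X\in\U$;
\item[\textup{(ii)}] a $-$ vertex $v$ flips at rate at least $\delta$ whenever $v+Y$ is entirely $+$.
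\end{enumerate}
Then there is $p_0<1$ such that \eqref{rate} holds for every $p\ge p_0$ and all large $t$.
\end{prop}

To deduce Theorem \ref{main}, let $y$ be an unstable direction, let $Y$ be a rule contained in $\mathbb H_y$, and let $\delta=1/|\U|$. Then \eqref{rate} shows that $\tau<\infty$ almost surely, and the same holds at every vertex.

Throughout this section $B(x,s)$ is a closed Euclidean ball, and $R\ge1$ is such that $B(0,R)$ contains $Y$ and all the rules. A set of vertices is \emph{connected} if it is connected in the graph that joins vertices at distance at most $R$. The closure of a subset of $\mathbb R^d$ means the closure of its set of lattice points.

\subsection{Droplets and cones}

\begin{lemma}\label{dirs}
There are $\kappa\in(0,1]$, finitely many unit vectors $u_i$, and for each $i$ finitely many vectors $u_{ij}$ with $|u_{ij}|\le2$ and $\ip{u_{ij}}{u_i}=1$, such that:
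\begin{enumerate}
\item[\textup{(a)}] $\max_i\ip x{u_i}\ge\kappa|x|$ for all $x\in\mathbb R^d$;
\item[\textup{(b)}] $\max_j\ip x{u_{ij}}\ge\kappa|x|$ whenever $\ip x{u_i}\ge0$;
\item[\textup{(c)}] for all $i$ and $j$, every rule contains a point $x$ with $\ip x{u_i}\ge0$ and $\ip x{u_{ij}}\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness, there are finitely many firm directions $u_i$ such that every non-zero vector has positive inner product with one of them. Likewise, for each $i$ there are finitely many vectors $v_{ij}\perp u_i$ as in Definition \ref{firm}, such that every non-zero vector orthogonal to $u_i$ has positive inner product with one of them. Set $u_{ij}=u_i+\eta v_{ij}$, with $\eta\in(0,1]$ small. The maxima in (a) and (b) are positive for $x\ne0$, so compactness gives $\kappa$.

The direction of $u_{ij}$ is stable, so every rule contains a point $x$ with $\ip x{u_{ij}}\ge0$. There are only finitely many points in the rules, so for small $\eta$ this forces $\ip x{u_i}\ge0$.
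\end{proof}

The \emph{droplet} with centre $z\in\mathbb R^d$ and \emph{size} $s$ is
\[D(z,s):=\{x\in\mathbb R^d:\ip{x-z}{u_i}\le s\text{ for all }i\}.\]
Thus $B(z,s)\subset D(z,s)\subset B(z,s/\kappa)$. Suppose that $x\in D(z,s)\cap D(z',s')$, and put $z''=z+z'-x$. Adding the defining inequalities gives, for all $t\ge0$,
\begin{equation}\label{merge}
D(z,t)\subset D(z'',t+s')\qquad\text{and}\qquad D(z',t)\subset D(z'',t+s).
\end{equation}
To \emph{merge} the two droplets is to replace them by $D(z'',s+s')$.

A \emph{base} is either the empty set or a half-space $H=\{x:\ip x{u_i}\le h\}$, for some $i$ and some $h\in\mathbb R$. In the second case, for $z\in\partial H$, the \emph{cone} of size $s$ at $z$ is
\[C(z,s):=\{x\in\mathbb R^d:\ip{x-z}{u_{ij}}\le s\text{ for all }j\}.\]
By Lemma \ref{dirs}(b), $C(z,s)\setminus H\subset B(z,s/\kappa)$. Suppose that two cones $C(z,s)$ and $C(z',s')$ meet at a point $x\notin H$. Then $z+z'-x\in H$. Let $z''$ be the orthogonal projection of this point onto $\partial H$. Since $\ip{u_i}{u_{ij}}=1$, the inclusions \eqref{merge} hold with $C$ in place of $D$. So such cones can be merged too.

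\begin{defi}
The \emph{mass} $m(S)$ of a bounded set $S$ is the infimum of $\sum_l(s_l+4R)$ over all finite covers of $S$ by balls $B(z_l,s_l)$. A set $S$ is \emph{$(w,\eps)$-sparse} if $m(S\cap B(x,2w))\le\eps w$ for every $x\in\mathbb R^d$. We put $\eps_0:=\kappa^2/8$.
\end{defi}

Mass is monotone and subadditive. The next lemma is where we use firmness: even with the help of a half-space, a set of small mass cannot grow far.

\begin{lemma}[Extremal lemma]\label{extremal}
Let $H$ be a base and let $S\subset\Z^d$ be finite. Then $[H\cup S]\setminus H$ is finite, and each of its connected subsets has diameter at most $m(S)/\eps_0$.
\end{lemma}

\begin{proof}
Cover $S$ by balls $B(z_l,s_l)$, and let $m=\sum_l(s_l+4R)$. The \emph{core} of a droplet or cone is obtained by reducing its size by $4R$. Every point within distance $2R$ of the core belongs to the droplet or cone itself.

Start with the droplets $D(z_l,s_l+4R)$, whose cores cover $S$, and perform the following operations for as long as possible.
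\begin{enumerate}
\item Merge two droplets that meet.
\item Merge two cones that meet outside $H$.
\item If a droplet $D(z,s)$ meets a cone $C(z',s')$ at a point $x$, replace both by $C(z',s'+4s/\kappa)$.
\item If a droplet $D(z,s)$ meets $H$ at a point $x$, replace it by $C(z',4s/\kappa)$, where $z'$ is the projection of $x$ onto $\partial H$.
\end{enumerate}
In each case the new core contains the old cores. For (1) and (2) this follows from \eqref{merge}. For (3), every point of the core of the droplet is within distance $(2s-4R)/\kappa$ of $x$, and so lies in $C(z',s'+4s/\kappa-4R)$. Operation (4) is the same as (3) with $s'=0$, since $x\in C(z',0)$.

Each operation decreases twice the number of droplets plus the number of cones, so the algorithm stops. If a droplet of size $s$ is given weight $4s/\kappa$ and a cone of size $s$ is given weight $s$, then the total weight is conserved. Hence all sizes are at most $4m/\kappa$. At the end, the droplets and cones are pairwise disjoint outside $H$, and the droplets are disjoint from $H$.

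Let $V$ be the union of $H$ and the final cores. We claim that $V$ is closed. Take a vertex $x\notin V$ and a rule $X$; we must find a point of $x+X$ outside $V$. At most one core is within distance $R$ of $x$, so there are three cases.
\begin{itemize}
\item No core is that close. By Lemma \ref{dirs}(c), some point of $x+X$ is outside $H$.
\item The core of a droplet is that close. Then $B(x,R)$ lies in the droplet, and so misses $H$. The point $x$ violates one of the inequalities defining the core. By Lemma \ref{dirs}(c), so does some point of $x+X$.
\item The core of a cone is that close. Then $x\notin H$, and $x$ violates the inequality of the core for some $u_{ij}$. By Lemma \ref{dirs}(c), some point of $x+X$ has both of these properties.
\end{itemize}
Thus $[H\cup S]\subset V$. A connected subset of $V\setminus H$ lies in a single core, so its diameter is at most $(2/\kappa)(4m/\kappa)=m/\eps_0$.
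\end{proof}

\subsection{The components process}
Let $A$ be finite and let $H$ be a base. We list the vertices of $[H\cup A]\setminus H$ as $x_1,x_2,\dots$, in such a way that each $x_n$ either belongs to $A$ or satisfies $x_n+X\subset H\cup\{x_1,\dots,x_{n-1}\}$ for some rule $X$. Since the rules lie in $B(0,R)$, every component $\Gamma$ of $\{x_1,\dots,x_n\}$ satisfies
\begin{equation}\label{span}
\Gamma\subset[H\cup(A\cap\Gamma)].
\end{equation}
The component of $x_n$ consists of $x_n$ and the older components within distance $R$ of it.

\begin{lemma}\label{sparse}
Let $w\ge R$, let $H$ be a base, and let $S\subset\Z^d$ be finite and $(w,\eps_0)$-sparse. Then every connected subset of $[H\cup S]\setminus H$ has diameter at most $w$.
\end{lemma}

\begin{proof}
Apply the above with $A=S$. Suppose that $n$ is the first step at which a component $\Gamma$ has diameter greater than $w$. Then $\Gamma\subset B(x_n,w+R)\subset B(x_n,2w)$, so $m(S\cap\Gamma)\le\eps_0w$. By \eqref{span} and Lemma \ref{extremal}, $\Gamma$ has diameter at most $w$, a contradiction.
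\end{proof}

In the next lemma there is no restriction on the sizes of the droplets.

\begin{lemma}[Confinement]\label{confine}
Let $w\ge R$ and let $S\subset\Z^d$ be finite and $(w,\eps_0)$-sparse. Let $D_l=D(z_l,s_l)$ be finitely many droplets such that the sets $D(z_l,s_l+3w)$ are pairwise disjoint. If $A\subset\Z^d$ is contained in $S\cup\bigcup_lD_l$, then every component of $[A]$ either has diameter at most $w$ or lies in one of the sets $D(z_l,s_l+2w)$.
\end{lemma}

\begin{proof}
List the vertices of $[A]$ as above, with empty base. We show by induction on $n$ that a component of $\{x_1,\dots,x_n\}$ has diameter at most $w$ if it meets no $D_l$, and lies in $D(z_l,s_l+2w)$ if it meets $D_l$. Only the component $\Gamma$ of $x_n$ needs to be checked.

If $\Gamma$ meets no $D_l$, then $\Gamma\subset[S]$ by \eqref{span}, and Lemma \ref{sparse} applies.

Suppose that $\Gamma$ meets $D_l$. Then either $x_n\in D_l$, or $x_n$ is within distance $R$ of an older component that meets $D_l$. In both cases $x_n\in D(z_l,s_l+3w)$. This determines $l$, so $\Gamma\subset[D_l\cup S]$ by \eqref{span}. Fix $i$, and consider the base
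\[H=\{x:\ip{x-z_l}{u_i}\le s_l\}\supset D_l.\]
By Lemma \ref{sparse}, each component of $\Gamma\setminus H$ has diameter at most $w$. Each of them also comes within distance $R$ of $H$, because $\Gamma$ is connected and meets $H$. Hence $\ip{x-z_l}{u_i}\le s_l+2w$ for all $x\in\Gamma$. As $i$ was arbitrary, the induction step is complete.
\end{proof}

\subsection{The proof via multiscale analysis}
Place independent Poisson processes of \emph{birth marks} (rate $1$) and \emph{death marks} (rate $\delta$) at the vertices, and define a process $\xi_t\subset\Z^d$ with $\xi_0=\sigma_0$ as follows. At a birth mark, $v$ is added if $v+X\subset\xi_t$ for some rule $X$. At a death mark, $v$ is removed if $(v+Y)\cap\xi_t=\emptyset$. By (i) and (ii), the basic coupling of spin systems \cite[Theorem III.1.5]{Liggett} gives $\sigma_t\subset\xi_t$ for all $t$. So it suffices to study $\xi$.

For a finite set $V$, let $\xi^V$ be the process with the same initial states and marks in $V$, and with all the vertices outside $V$ frozen at $-$. The updates are monotone, so
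\[\xi_t\subset\xi^V_t\subset\xi^{V'}_t\qquad\text{whenever }V'\subset V.\]

We also need the usual bound on the speed of propagation. Suppose that two processes agree on $V$ at time $t_0$ and use the same marks in $V$. Let $x$ be a vertex at distance at least $\ell$ from $\Z^d\setminus V$. A disagreement at $x$ before time $t_0+t$ can be traced back along $n=\lceil\ell/R\rceil$ marks at decreasing times, each within distance $R$ of the previous one. The expected number of such sequences is at most $(2(2R+1)^dt)^n/n!$. Hence there is $C=C(d,R)$ such that, if $\ell\ge Ct$, then
\begin{equation}\label{speed}
\p\big(\text{the processes disagree at $x$ during }[t_0,t_0+t]\big)\le e^{-\ell/R}.
\end{equation}

Put $K=3d+4$ and $\eps=2^{-d}\eps_0$. For large real $w$ define
\[T(w):=\exp\big((\log w)^K\big)\qquad\text{and}\qquad b(w):=\lceil T(w)^2\rceil.\]
Tile $\Z^d$ by cubes of side $b(w)$, called \emph{$w$-blocks}. For such a block $Q$, let $Q^\circ$ and $Q^*$ be the sets of vertices within $\ell^\infty$-distance $b(w)/2$ and $b(w)$ of $Q$, respectively.

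\begin{defi}
A $w$-block $Q$ is \emph{bad} if $\xi^{Q^*}_{T(w)}\cap Q$ is not $(w,\eps)$-sparse. We write $\pi(w)$ for the probability of this event.
\end{defi}

The event depends only on the initial states and the marks in $Q^*$. So the $w$-blocks split into $3^d$ classes, within each of which the blocks are bad independently.

\begin{lemma}[Renormalization]\label{step}
There is $w_0$, not depending on $p$, with the following property. Let $w\ge w_0$ and $w'=\exp(w^{1/3})$. If $\pi(w)\le e^{-\sqrt w}$, then $\pi(w')\le e^{-\sqrt{w'}}$ and
\begin{equation}\label{origin}
\p\big(0\in\xi_t\text{ for some }t\in[T(w'),2T(w')]\big)\le e^{-\sqrt w/2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $T,b$ and $T',b'$ for the parameters at $w$ and at $w'$, so that $T'=\exp(w^{d+4/3})$. For large $w$ we have
\begin{equation}\label{scales}
4w<b\le(w')^{1/5},\qquad w'\le T',\qquad \log b'\le 3w^{d+2},\qquad (15w')^de^{-\sqrt w}\le\tfrac14e^{-\sqrt w/2}.
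\end{equation}

Let $Q$ be the $w'$-block containing the origin, and put $A=\xi^{Q^*}_T\cap Q^\circ$. Let $\mathcal B$ be the family of bad $w$-blocks that meet $Q^\circ$. Every $w$-block $P$ that meets $Q^\circ$ has $P^*\subset Q^*$, so $A\cap P\subset\xi^{P^*}_T$. A ball of radius $2w$ meets at most $2^d$ of the $w$-blocks. Therefore
\[S:=A\setminus\textstyle\bigcup\mathcal B\quad\text{is $(w,\eps_0)$-sparse.}\]
Let $(\zeta_t)_{t\ge T}$ be the process on $\Z^d$ that starts from $A$ at time $T$ and uses the same marks as $\xi$. Note that $\zeta_t\subset[A]$ for all $t\ge T$.

Put $n=\lfloor(w')^{3/4}\rfloor$ and consider three events:
\begin{itemize}
\item[$E_1$:] no ball of radius $3w'$ meets more than $n$ blocks of $\mathcal B$;
\item[$E_2$:] every component of $[A]$ of diameter at most $w$ is disjoint from $\zeta_t$ for all $t\ge T'$;
\item[$E_3$:] $\zeta_t\cap Q=\xi^{Q^*}_t\cap Q$ for all $t\in[T,2T']$.
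\end{itemize}
We claim that each of them fails with probability at most $\frac13e^{-\sqrt{w'}}$.

If $E_1$ fails, then for some $x\in Q^*$ the ball $B(x,7w')$ meets at least $n/3^d$ bad blocks of one class. This ball meets at most $(15w')^d$ blocks, so by \eqref{scales},
\[\p(E_1^c)\le(9b')^d\big((15w')^de^{-\sqrt w}\big)^{n/3^d}\le(9b')^de^{-n}.\]

For $E_2$, condition on $A$, which is independent of the marks after time $T$. Let $\Gamma$ be a component of $[A]$ of diameter at most $w$, and let $N=|\Gamma|\le(2w+1)^d$. The vertices outside $\Gamma$ and within distance $R$ of it never belong to $\zeta$. So once $\Gamma$ is empty, it stays empty. Order the vertices of $\Gamma$ by increasing inner product with $y$, and cut a unit time interval into $N$ equal parts. Suppose that $\Gamma$ has no birth mark in the interval, and that for each $l$ the $l$-th vertex has a death mark in the $l$-th part. Since $Y\subset\mathbb H_y$, the vertices are then removed one after another. This has probability
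\[e^{-N}(1-e^{-\delta/N})^N\ge\exp(-w^{d+1}).\]
There are at least $\exp(2w^{d+1})$ disjoint unit intervals in $[T,T']$, and $[A]$ has at most $|A|$ components. Hence
\[\p(E_2^c)\le(3b')^d\exp\big(-\exp(w^{d+1})\big).\]

Finally, $\zeta$ and $\xi^{Q^*}$ agree on $Q^\circ$ at time $T$, and $b'\ge(T')^2$. So \eqref{speed} gives $\p(E_3^c)\le(b')^de^{-b'/(2R)}$. By \eqref{scales}, the three bounds prove the claim.

Now assume that $E_1$, $E_2$ and $E_3$ hold. Put $s_0=db+3w$, and place a droplet of size $s_0$ at the centre of each block of $\mathcal B$. Merge intersecting droplets until they are pairwise disjoint. A droplet formed from $j$ blocks has the form $D(z,js_0)$, and by \eqref{merge} these blocks lie in $D(z,js_0-3w)$.

We always have $j\le n$. Otherwise the first droplet with $j>n$ would have $j\le2n$, and so would lie in a ball of radius $2ns_0/\kappa\le w'$, contrary to $E_1$. Thus every final droplet has diameter at most $w'$.

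Let $\mathcal D$ be the union of the final droplets. Those that meet a ball $B(x,2w')$ lie in $B(x,3w')$, so together they were formed from at most $n$ blocks. Consequently
\[m\big(\mathcal D\cap B(x,2w')\big)\le n(s_0/\kappa+4R)=O\big((w')^{19/20}\big)\le\eps w',\]
and $\mathcal D$ is $(w',\eps)$-sparse.

By Lemma \ref{confine}, every component of $[A]$ has diameter at most $w$ or lies in $\mathcal D$. By $E_2$ and $E_3$, it follows that
\[\xi_t\cap Q\subset\xi^{Q^*}_t\cap Q\subset\mathcal D\qquad\text{for all }t\in[T',2T'].\]
In particular $Q$ is not bad, which proves the bound on $\pi(w')$. Moreover, if $0\in\mathcal D$ then a bad $w$-block meets $B(0,w')$. So the probability in \eqref{origin} is at most $e^{-\sqrt{w'}}+(15w')^de^{-\sqrt w}\le e^{-\sqrt w/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{general}]
Take $w_0$ large. If $Q^*$ initially contains no $-$ vertex, we can compare $\xi^{Q^*}$ with the process that is identically $+$. By \eqref{speed}, for $w\ge w_0$,
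\[\pi(w)\le(3b(w))^d(1-p)+b(w)^de^{-b(w)/R}\le(3b(w))^d(1-p)+\tfrac12e^{-\sqrt w}.\]
So there is $p_0<1$ such that, for $p\ge p_0$, the bound $\pi(w)\le e^{-\sqrt w}$ holds for all $w$ in the interval $[w_0,\exp(w_0^{1/3})]$. Every larger $w$ is reached from this interval by iterating $w\mapsto w'$. By Lemma \ref{step}, the bound holds for all $w\ge w_0$.

Given a large $t$, take $w=(\log t)^{3/K}$, so that $T(w')=t$. By \eqref{origin}, the origin belongs to $\xi$ at some time in $[t,2t]$ with probability at most $\exp\big(-\frac12(\log t)^{3/(2K)}\big)$. Summing over the intervals $[2^jt,2^{j+1}t]$, $j\ge0$, gives \eqref{rate}.
\end{proof}

\section{Lower bounds}\label{lower}

We prove Theorems \ref{nofix} and \ref{slow} by comparing the Ising dynamics with a bootstrap process that makes rare errors. The notation of this section is independent of that of Section \ref{upper}.

\begin{defi}
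A \emph{$(k,s,\eps)$-system} consists of random sets $\eta_0,\eta_1,\dots\subset\Z^k$ of \emph{alive} sites, and a set $E\subset\Z^k\times\{0,1,\dots\}$ of \emph{errors}. The set $E$ is $\eps'$-random for some $\eps'\le\eps$. The set $\eta_0$ contains a $q$-random set $A_0$, for some $q>0$, which is independent of $E$. Finally:
\begin{enumerate}
\item[(P1)] if $z\in\eta_n$ and $z$ has no error at time $n$, then $z\in\eta_{n+1}$;
\item[(P2)] if $z$ has $s$ nearest neighbours in $\eta_n$ along distinct axes, and none of these $s+1$ sites has an error at time $n$, then $z\in\eta_{n+1}$.
\end{enumerate}
\end{defi}

\begin{prop}\label{systems}
\textup{(a)} For all $s\ge2$ and $\gamma>0$ there are $k\ge s$ and $\eps>0$ such that, in every $(k,s,\eps)$-system and for all large $t$,
\[\p(0\in\eta_n\text{ for some }n\ge t)\ge\exp\big(-(\log t)^\gamma\big).\]
\textup{(b)} There is $\eps>0$ such that, in every $(3,2,\eps)$-system, with positive probability $0\in\eta_n$ for infinitely many $n$.
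\end{prop}

Part (b) is a discrete-time counterpart of Chen's theorem \cite{Chen}. We give a direct proof of both parts.

\subsection{Bootstrap percolation with errors}

\begin{lemma}\label{fill}
Let $b\ge2$. In the absence of errors, the cube $[0,b)^k\subset\Z^k$ becomes entirely alive within $b^k$ steps in each of the following cases:
\begin{enumerate}
\item[\textup{(i)}] fewer than $b^{k-s+1}$ of its sites are not alive;
\item[\textup{(ii)}] all of its sites with fewer than $s$ non-zero coordinates are alive;
\item[\textup{(iii)}] $s$ adjacent cubes, along distinct axes, are entirely alive.
\end{enumerate}
\end{lemma}

\begin{proof}
Case (ii) follows by induction on the sum of the coordinates, and so does case (iii), after a reflection.

For (i), let $U$ be a non-empty subset of the cube such that each site of $U$ has neighbours in $[0,b)^k\setminus U$ along fewer than $s$ axes. It suffices to show that $|U|\ge b^{k-s+1}$. We use induction on $k$, for all $s\ge1$ at once, the case $k=0$ being trivial. Cut $U$ into $b$ slices according to the last coordinate. If all are non-empty, each has at least $b^{k-s}$ sites. Otherwise some non-empty slice is adjacent to an empty one. That slice satisfies the hypothesis for $(k-1,s-1)$, and so has at least $b^{k-s+1}$ sites.
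\end{proof}

\begin{proof}[Proof of Proposition \ref{systems}]
Fix $b\ge2$. Let $\mu$ be the largest integer with $2\mu<b^{k-s+1}$, let $\nu=(\mu+1)/2$, and let $\lambda$ be the number of sites in case (ii) of Lemma \ref{fill}. In both applications we will have $\lambda,\nu\ge2$. Put
\[T=2b^k\big((s+1)\mu+1\big)\qquad\text{and}\qquad\eps=(4b^kT)^{-2}.\]

\emph{Rescaling.} Call the given system level $0$. The sites of level $j+1$ are the cubes of side $b$ in a tiling of level $j$, and one step of level $j+1$ consists of $T$ steps of level $j$. A cube is alive if at most $\mu$ of its sites are not alive. It has an error in a given step if it contains more than $\mu$ errors of level $j$ during that step.

Properties (P1) and (P2) pass from level $j$ to level $j+1$. Indeed, if at most $s+1$ cubes have no error in some step, then this step contains $2b^k$ consecutive steps of level $j$ in which they contain no error of level $j$. At the start of this stretch, each cube that was alive lacks at most $2\mu$ sites. By Lemma \ref{fill}(i) it fills during the first half of the stretch. In the situation of (P2), the new cube then fills during the second half, by Lemma \ref{fill}(iii). Afterwards each cube loses at most $\mu$ sites.

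The errors of level $j$ are independent. Their probabilities satisfy $\eps_{j+1}\le(b^kT\eps_j)^{\mu+1}\le\eps_j^\nu$, so
\begin{equation}\label{errors}
\eps_j\le\exp(-\nu^j)\qquad\text{and}\qquad\sum_{j\ge0}b^kT\eps_j\le\tfrac12.
\end{equation}

\emph{Seeds.} A site of level $0$ is a \emph{seed} if it belongs to $A_0$ and has no error at time $0$. A site of level $j+1$ is a seed if its $\lambda$ sites from Lemma \ref{fill}(ii) are seeds, and it contains no error of level $j$ at the level-$j$ times $1,\dots,T-1$. By induction, a seed of level $j$ is alive at level-$j$ time $1$. Being a seed depends only on the data inside the site before that time. So the sites of level $j$ are seeds independently, with probabilities satisfying $q_0\ge q/2$ and $q_{j+1}\ge q_j^\lambda/2$. With $M=\log(4/q)$, this gives
\begin{equation}\label{seeds}
q_j\ge\exp(-M\lambda^j).
\end{equation}

\emph{Returning to level $0$.} Let $G(j,n)$ be the event that, for each $i<j$, there is no error of level $i$ in $[0,b)^k$ during the $T$ steps of level $i$ that end at the original time $(n+1)T^j$. By \eqref{errors}, $\p(G(j,n))\ge1/2$. Suppose that $G(j,n)$ holds and that the origin of level $j$ is alive at level-$j$ time $n$. Apply Lemma \ref{fill}(i) for $i=j-1,\dots,0$ in turn. We find that the origin of level $i$ is alive one level-$i$ step before the original time $(n+1)T^j$. In particular,
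\[0\in\eta_{(n+1)T^j-1}.\]

Being a seed and being free of errors are increasing in $A_0$ and decreasing in $E$. By Harris's inequality \cite{Harris}, all the events used below are therefore positively correlated.

\emph{Part (a).} Take $b=2$. Then $\lambda\le(k+1)^{s-1}$ and $\nu\ge2^{k-s-1}$, so $\alpha:=\log\lambda/\log\nu<\gamma$ if $k$ is large. Given a large $t$, let $j$ be minimal with $\nu^j\ge\log(4t)$, and let $n=\lceil t\rceil$. We ask that the origin of level $j$ be a seed, that it have no error at the times $1,\dots,n-1$, and that $G(j,n)$ hold. Then the origin of level $0$ is alive at some time after $t$. By \eqref{errors} and \eqref{seeds}, this has probability at least
\[q_j/4\ge\tfrac14\exp\big(-M\lambda(\log 4t)^\alpha\big),\]
which proves (a).

\emph{Part (b).} Take $k=3$, $s=2$ and $b=20$, so that $\lambda=58$ and $\nu=100$. Put
\[L_j=\lceil\exp(M\lambda^j)\rceil\qquad\text{and}\qquad n_j=(bL_j)^3.\]
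Let $F_j$ be the event that the following two conditions hold at level $j$:
\begin{itemize}
\item the cube $[0,bL_{j+1})^3$ has no error at the times $1,\dots,n_{j+1}T$;
\item for each $i\in[3]$ and each $L_j\le l<bL_{j+1}$, there is a seed in the square
\[\{z:z_i=l,\ 0\le z_{i'}<L_j\text{ for }i'\ne i\}.\]
\end{itemize}
By \eqref{errors} and \eqref{seeds},
\[\p(F_j^c)\le Tn_{j+1}^2\exp(-100^j)+3bL_{j+1}e^{-L_j}.\]
This is summable, because $\log L_{j+1}=O(58^j)$.

Suppose that $F_j$ holds and that $[0,L_j)^3$ is alive at level-$j$ time $n_j$. The seeds in $[0,bL_{j+1})^3$ are still alive, and by (P2) one alive site next to a face of an alive box fills a whole new layer. Hence $[0,bL_{j+1})^3$ fills within $n_{j+1}$ further steps. It follows that $[0,L_{j+1})^3$ is alive at level-$(j+1)$ time $n_{j+1}$.

Choose $j_0$ with $\sum_{j\ge j_0}\p(F_j^c)\le1/2$. With some probability $c>0$, all the sites of $[0,L_{j_0})^3$ are seeds of level $j_0$ and $F_j$ holds for all $j\ge j_0$. Intersecting with $G(j,n_j)$, we obtain $\p(0\in\eta_{(n_j+1)T^j-1})\ge c/2$ for every $j\ge j_0$. This proves (b).
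\end{proof}

\subsection{Anisotropic dynamics in high dimensions}
Let $G$ be a subgraph of the graph that joins neighbours in the anisotropic model. Give each vertex of $G$ a Poisson process of marks of rate $2$, labelled $+$ or $-$ by fair coins. Define a process $\zeta$ on $G$, with the same initial states as $\sigma$, as follows. A vertex is \emph{enabled} if it has at least $r$ neighbours in $G$ in state $-$. At a $+$ mark the vertex becomes $+$. At a $-$ mark it becomes $-$ if it is enabled, and otherwise nothing happens.

By the basic coupling, we may assume that every $-$ vertex of $\zeta$ is also $-$ in the $\Nr$-Ising dynamics. So it suffices to show that the $-$ vertices of $\zeta$ persist.

We will use the theorem of Liggett, Schonmann and Stacey \cite{LSS} in the following form. Fix a dimension, a range of dependence and $\eps>0$. Then there is $\eps'>0$ such that every random set with this range of dependence, which contains each point with probability at most $\eps'$, is stochastically dominated by an $\eps$-random set.

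Fix $r$ and $k$. Put $m=d-k$ and $F=\{0,1\}^m$. Let $G$ have vertex set $F\times\Z^k$, and keep the edges of length at most $r$. For $x\in\Z^k$, call $F\times\{x\}$ the \emph{fibre} at $x$. Two fibres are \emph{adjacent} if they are joined by edges of $G$. A vertex of $F$ is even or odd according to the sum of its coordinates. For $u\in F$, let $S(u)$ be the set of the $N=\binom m2$ vertices at Hamming distance $2$ from $u$. We identify them with the edges of the complete graph on $[m]$.

A vertex is \emph{lucky at time $t$} if it has a mark in $(t-1,t]$, the last such mark is $-$, and it has no mark in $(t,t+1]$. This has probability $\theta=e^{-2}(1-e^{-2})/2$. A vertex that is enabled throughout $[t-1,t]$ and lucky at time $t$ is $-$ throughout $[t,t+1]$. Put $\beta=\theta^{r+1}/2$.

\begin{defi}
A fibre is \emph{alive} if, for every even $u$, at least $\beta N$ vertices of $S(u)$ are $-$ in that fibre.
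\end{defi}

\begin{lemma}\label{fibre}
Fix the configuration at time $0$. Suppose that the fibre at $x$ is alive, or is adjacent to $r$ alive fibres. Then it is alive at time $3$ on an event that depends only on the marks in $(0,3]$ in these fibres and in the fibre at $x$. The probability of this event tends to $1$ as $m\to\infty$, uniformly in the configuration and in $a_1,\dots,a_d$.
\end{lemma}

\begin{proof}
First consider one alive fibre. Let $W$ be the set of its even $-$ vertices that have no mark in $(0,1]$. By Chernoff's bound, with probability $1-2^me^{-\Omega(N)}$ we have $|W\cap S(u)|\ge\beta N/10$ for every even $u$. Condition on such a set $W$.

Let $O$ be the set of odd vertices of the fibre with at least $r$ neighbours in $W$. These are enabled throughout $[0,1]$. For large $m$, a graph on $[m]$ with $\beta N/10$ edges has at least $\beta m/20$ vertices of degree at least $r$. So every even vertex has at least $\beta m/20$ neighbours in $O$.

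Call an even vertex \emph{weak} if fewer than $r$ of its neighbours in $O$ are lucky at time $1$. An even vertex that is not weak is enabled throughout $[1,2]$. The marks at odd vertices are independent of $W$, so each even vertex is weak with probability at most $e^{-cm}$, for some $c=c(r)>0$. These events are independent for vertices at mutual distance at least $4$.

Let $h=\lceil2/c\rceil$. The probability that the weak vertices of some $S(u)$ include a matching of size $h$ is at most $2^mN^he^{-chm}=o(1)$. Hence, with probability $1-o(1)$, every $S(u)$ contains at most $2hm$ weak vertices.

Now suppose that the fibre at $x$ is alive. Every even vertex of it that is not weak, and is lucky at time $2$, is $-$ at time $3$.

Suppose instead that the adjacent fibres at $x_1,\dots,x_r$ are alive, and let $f\in F$ be even. If each $(f,x_l)$ is not weak and is lucky at time $2$, then $(f,x)$ is enabled throughout $[2,3]$. If in addition $(f,x)$ has a mark in $(2,3]$ and the last one is $-$, then $(f,x)$ is $-$ at time $3$.

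In both cases, the conditions other than weakness hold independently for different $f$, with probability at least $\theta^{r+1}=2\beta$. With probability $1-o(1)$, they hold for at least $3\beta N/2$ vertices of every $S(u)$. Discarding at most $2hrm$ vertices on account of weakness leaves at least $\beta N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nofix}\textup{(a)} and Theorem \ref{slow}]
For Theorem \ref{nofix}(a) take $k=3$ and $s=2$. For Theorem \ref{slow} take $s=\max\{r,2\}$, and let $k$ be given by Proposition \ref{systems}(a) with $\gamma/2$ in place of $\gamma$. In both cases, any $s$ of the ranges $a_{m+1},\dots,a_d$ have sum at least $r$.

Observe the fibres at the times $0,3,6,\dots$. Given the past, the failures of the events in Lemma \ref{fibre} during one step have range of dependence $2r$ and probability $o(1)$. Apply \cite{LSS} conditionally at each step. This covers all the failures by an $o(1)$-random subset of space-time that is independent of the initial configuration.

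Tile $\Z^k$ by cubes of side $r$, and group the steps into periods of $r^k$ steps. A cube is alive if all its fibres are alive. It has an error in a period if it meets the above random set during that period. Then (P1) is clear.

For (P2), order the sites of the new cube by the sum of their distances to the $s$ alive cubes. Along each of the corresponding axes $i$, a site is adjacent to $\min\{a_i,r\}$ sites that come earlier or lie in an alive cube. These numbers add up to at least $r$, so the fibres become alive one after another.

Initially the cubes are alive independently and with positive probability, since $p<1$. For large $m$ we have thus obtained a $(k,s,\eps)$-system, with $\eps$ as small as we like. Whenever the cube at the origin is alive, a fixed finite set $\Lambda\subset\Z^d$ contains a $-$ vertex. By translation invariance of the Ising dynamics,
\begin{equation}\label{transfer}
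|\Lambda|\cdot\p_p(\tau>t)\ge\p(0\in\eta_n\text{ for some }n\ge t+1).
\end{equation}
Proposition \ref{systems}(a) now gives Theorem \ref{slow}. Proposition \ref{systems}(b) gives $\p_p(\tau=\infty)>0$ for every $p<1$, which is Theorem \ref{nofix}(a).
\end{proof}

\subsection{Anisotropic dynamics with long range}

\begin{proof}[Proof of Theorem \ref{nofix}\textup{(b)}]
Write $a=r-1$, and let $G$ be the subgraph induced on $\{0\}^{d-3}\times\Z^3$. Extend the marks to negative times, and let $\omega_t(v)$ be the label of the last mark at $v$ up to time $t$. For fixed $t$, these labels are independent and uniform.

Call $v$ \emph{active} at time $t$ if $\omega_t(v)=+$ or $v$ is $-$ in $\zeta_t$. A vertex that is enabled at one of its marks is active until its next mark. Tile $\Z^3$ by cubes of side $a$, and call a cube alive if all its vertices are active and at least one of them is $-$. A cube that is initially entirely $-$ is alive.

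A \emph{segment} is a set of $a$ consecutive vertices on an axis-parallel line. Divide time into periods of length $2a^3$. Let $Z$ be a cube, let $Z^+$ be its union with the six adjacent cubes, and let $J$ be a period. We say that $Z$ has no error in $J$ if the following hold.
\begin{enumerate}
\item[(1)] Every vertex of $Z^+$ has a mark in each interval of length $a$ contained in $J+[-2a,0]$.
\item[(2)] At every time in $J$, every segment in $Z^+$ has at least $0.49a$ vertices with $\omega=-$.
\item[(3)] Let $I\subset Z$ be any segment, and let $e,e'$ be signed unit vectors along the two axes orthogonal to $I$, one along each. At every time in $J$, at least $a/10$ vertices $v\in I$ have the following property: the last mark at $v$ is $-$, and at the time of that mark at least $a+1$ of the $2a$ vertices $v+le$, $v+le'$, $l\in[a]$, had $\omega=-$.
\end{enumerate}

For large $a$ and at a fixed time, each $v\in I$ has the property in (3) with probability at least $1/5$. These events are independent, because they involve disjoint planes. So at a fixed time, each count in (2) and (3) exceeds its lower bound by at least $1$, except with probability $e^{-\Omega(a)}$. A count changes only at a mark, and by at most $1$, and the expected number of relevant marks is polynomial in $a$. A union bound over the marks shows that (2) and (3) hold with probability $1-e^{-\Omega(a)}$. Condition (1) also holds with probability $1-e^{-\Omega(a)}$.

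By (1), the error event is determined by the marks in $Z^+$ during $J+[-2a,0]$. So the errors have bounded range of dependence, and by \cite{LSS} they can be covered by an $o(1)$-random set independent of the initial configuration.

We now check (P1) and (P2). While all the vertices of a cube are active and (2) holds, each of them has at least $3(0.49a-1)\ge a+1$ neighbours in state $-$. So they are enabled, and they remain active. By (2), the cube contains a $-$ vertex at the end of the period. This is (P1).

For (P2), suppose that the cubes adjacent to $Z$ in the directions $e$ and $e'$ are alive, so that they stay active throughout $J$. Take the $a^2$ segments of $Z$ orthogonal to $e$ and $e'$, in increasing order of the sum of their distances to these two cubes. Let $I$ be one of them, and suppose that all the earlier ones are active from time $t$ until the end of $J$. For $v\in I$, the vertices $v+le$ and $v+le'$, $l\in[a]$, are then active during this time.

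From time $t+a$ on, (1) and (3) show that at least $a/10$ vertices of $I$ are $-$. Together with (2), this gives each vertex of $I$ at least
\[0.98a+0.1a-1\ge a+1\]
neighbours in state $-$. By (1), all of $I$ is active from time $t+2a$ on. Hence $Z$ is alive at the end of $J$.

For large $a$ the cubes therefore form a $(3,2,\eps)$-system with $\eps$ as small as we like. Proposition \ref{systems}(b) and \eqref{transfer} complete the proof.
\end{proof}

\section{Future work}

Theorem \ref{main} reduces the question of fixation for critical families, in every dimension, to those of resistance $2$. These are also the families to which \cite{DB22} reduces the problem of finding the critical length. We have not classified them, and Theorem \ref{nofix} shows that they do not all fixate.

\begin{problem}
For $d\ge3$, determine which families $\Nr$ with $a_d<r\le a_{d-1}+a_d$ satisfy $\pis(\Nr)<1$.
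\end{problem}

In high dimensions, the thresholds left undecided are those with $a_{d-2}+a_{d-1}<r\le a_{d-1}+a_d$. In low dimensions, even the nearest-neighbour family $\mathcal N_2^{1,1,1}$ is not covered.

The arguments of Section \ref{lower} apply only to the Ising dynamics. In the voter dynamics, two disjoint sets of $-$ vertices remain disjoint when they evolve with the same clocks and the same choices of rules. Colouring the vertices uniformly with $n$ colours then shows that an initial $-$ density of $1/n$ is never exceeded. This suggests that the voter dynamics may behave differently.

\begin{problem}
Is $\pvot(\U)<1$ for every critical family $\U$ in dimension $d\ge3$?
\end{problem}

\end{document}
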